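\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kt}{\mathcal{T}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Periods and maximal variation of curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof that the smooth curves in a base point free, ample linear system on a K3 surface have maximal variation. A curve that moves isotrivially carries a holomorphic one-form whose periods are periods of the surface. These form a countable group, and expanding one residue integral in a geometric series produces curves that carry no such form. The argument covers primitive and hyperelliptic linear systems, and it uses neither the stability of the tangent bundle nor monodromy.
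\end{abstract}

\maketitle

\section{Introduction}
A smooth curve of genus $g\geq 2$ on a K3 surface moves in a linear system of dimension $g$. One expects all $g$ parameters to be visible in the isomorphism type of the curve. For ample linear systems this has been established in recent years, and the purpose of this note is to show that it holds for an elementary reason.

\subsection{}
We give a new proof of the following result.

\begin{thm}\label{thm:main}
Let $L$ be a base point free, ample line bundle on a K3 surface over an algebraically closed field of characteristic zero. Then the smooth curves in $|L|$ have maximal variation, i.e.\ the moduli map $\Phi\colon |L|_{\rm sm}\to M_g$ is generically quasi-finite.
\end{thm}

The main theorem of Dutta and Huybrechts \cite[Thm.\ 1.1]{DH} is the case $|L|=|mH|$, where $m\geq2$ and $|H|$ is a base point free, ample linear system whose non-reduced members form a locus of codimension at least three. We need neither the condition on $m$ nor the one on the non-reduced locus.

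\subsection{}
The proof in \cite{DH} shows that $H^0(C,\kt_S|_C)=0$ for the generic curve $C$. It combines the stability of $\kt_S$, a restriction theorem of Hein, and a case analysis for reducible curves. For large genus and under further hypotheses, maximal variation also follows from work of Ciliberto--Dedieu--Sernesi \cite{CDS} and Totaro \cite{Totaro}.

Theorem \ref{thm:main} as stated is due to Bakker \cite{Bakker}. Building on van Geemen--Voisin \cite{VGV} and using the structure theory of complex variations of Hodge structures, he proves Matsushita's conjecture that a Lagrangian fibration is isotrivial or has maximal variation. The theorem then follows from \cite[Prop.\ 5.2 \& 5.4]{DH}, which exclude the isotrivial case and treat genus two.

The work closest to ours is that of Bricalli and Pirola \cite[Thm.\ A]{BP}. They prove maximal variation for very ample line bundles on all smooth projective varieties of dimension $n\geq2$ with $h^{n,0}>0$ and $h^{n-1,0}=0$. To do so, they spread out the isotrivial families over a cover of a Lefschetz pencil, apply the Picard--Lefschetz formula, and use that the vanishing cycles generate the vanishing cohomology. On a K3 surface their theorem leaves out the hyperelliptic linear systems, among them the case $m=(H.H)=2$ of \cite{DH}.

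We refer to Beauville \cite{Beauville} for the problem on other varieties, and to Chen--Gounelas \cite{CG} for the finiteness of all fibres of $\Phi$ when $L$ generates the Picard group.

\subsection{}\label{sec:idea}
Let $\sigma$ be a non-zero holomorphic two-form on a complex K3 surface $S$ and let
$$\Pi_S\coloneqq\Big\{\int_\Gamma\sigma\ \Big|\ \Gamma\in H_2(S,\ZZ)\Big\}\subset\CC$$
be its group of periods. Our proof has two steps.

\smallskip
(i) A curve that moves isotrivially in $S$ carries a non-zero holomorphic one-form with all periods in $\Pi_S$.

(ii) For any countable subgroup $\Pi\subset \CC$, some smooth curve in $|L|$ carries no non-zero holomorphic one-form with all periods in $\Pi$.
\smallskip

Step (i) starts from the K\"unneth decomposition of the pull-back of $\sigma$ to a product. This idea is taken from \cite{VGV,Bakker,BP}, see also Schoen \cite{Schoen}. The simplification is to retain nothing but the periods. The resulting condition involves only the curve itself, so the product never has to be deformed and there is no monodromy to control. Step (ii) rests on Griffiths' description of periods as integrals over tubes \cite{Griffiths} and on a countability argument familiar from the Noether--Lefschetz theorem. These tools are classical, but to our knowledge they have not been applied to the problem in this way.

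\subsection{Outline of content}
Section \ref{sec:tubes} recalls the three standard results we rely on and proves (ii), see Proposition \ref{prop:key}. In Section \ref{sec:maxvar} we prove (i), see Lemma \ref{lem:product}, and conclude the proof of Theorem \ref{thm:main}. The vanishing of $H^0(C,\kt_S|_C)$ is then obtained as a corollary. No result of \cite{DH,Bakker,BP} is used.

\subsection{Conventions}
The pair $(S,L)$ in Theorem \ref{thm:main} is defined over an algebraically closed subfield that embeds into $\CC$. Neither the hypotheses nor the conclusion are affected by extensions of algebraically closed fields, so from now on we work over $\CC$.

Throughout, $L$ is base point free and ample, and $|L|_{\rm sm}\subset|L|\simeq\PP^g$ is the dense open set of smooth curves. These are connected of genus $g\geq2$, where $2g-2=(L.L)$. By $M_g$ we denote the coarse moduli space. The periods of a one-form on a curve are its integrals over closed loops.

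\section{Integrating over tubes}\label{sec:tubes}
In this section we show that no non-zero cohomology class stays of type $(1,0)$ as the curve moves in $|L|$. We fix a smooth curve $C\in|L|$ with equation $s\in H^0(S,L)$. Its complement $U\coloneqq S\setminus C$ is affine, and we let
$$W\coloneqq\{t/s\mid t\in H^0(S,L)\}\subset R\subset\ko(U),$$
where $R$ is the subalgebra generated by $W$. Thus, if $\varphi\colon S\to\PP^g$ is the finite morphism defined by $|L|$, then $R$ is the coordinate ring of the affine surface $\varphi(U)$.

\subsection{}\label{sec:facts}
We use the following classical facts.

\smallskip
(a) \emph{Residues}, see \cite{Griffiths} or \cite[Sec.\ 6.1]{Voisin}. Choose a closed tubular neighbourhood $N\subset S$ of $C$, with its structure of a differentiable disc bundle $\pi\colon N\to C$. The tube $T_\gamma\subset\partial N$ over a one-cycle $\gamma$ on $C$ is the two-cycle swept out by the boundaries of the discs over $\gamma$. The residue map in the exact Gysin sequence
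$$H^2(U,\CC)\xrightarrow{\ \res\ }H^1(C,\CC)\longrightarrow H^3(S,\CC)$$
satisfies, for every closed two-form $\eta$ on $U$,
\begin{equation}\label{eqn:res}
\int_{T_\gamma}\eta=2\pi i\int_\gamma\res(\eta).
\end{equation}
If $\eta$ is holomorphic on $U$ with at most a simple pole along $C$, then $\res(\eta)$ is the class of a holomorphic one-form, the Poincar\'e residue of $\eta$.

\smallskip
(b) \emph{Algebraic de Rham theorem} \cite[Thm.\ 1]{Grothendieck}. Every complex cohomology class on a smooth affine variety is represented by a closed algebraic differential form.

\smallskip
(c) \emph{Projective models} \cite[Sec.\ 4.1, 5 \& Thm.\ 6.1]{SD}. The morphism $\varphi$ is either a closed embedding or a double cover of a normal surface. (In the second case the image is a surface of minimal degree $g-1$, cf.\ \cite{EH}.)

\begin{lem}\label{lem:res}
Every class in $H^1(C,\CC)$ is of the form $\res(f\sigma)$ with $f\in R$.
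\end{lem}

\begin{proof}
The residue map is surjective, because $H^3(S,\CC)=0$. By (b), and since $\sigma$ vanishes nowhere, every class is therefore of the form $\res(f\sigma)$ with $f\in\ko(U)$. If $\varphi$ is an embedding, then $R=\ko(U)$ and we are done.

Otherwise, let $\iota$ be the covering involution. It preserves $C$, and $R=\ko(U)^\iota$ by normality. Write $\iota^\ast\sigma=\varepsilon\sigma$ with $\varepsilon=\pm1$. As $H^1(S,\omega_S)=0$, every holomorphic one-form on $C$ is the residue of a form $u\sigma$ with $u\in W$. So $\iota^\ast$ acts by $\varepsilon$ on $H^{1,0}(C)$ and, by conjugation, on all of $H^1(C,\CC)$. Hence
$$\res\big((\iota^\ast f)\,\sigma\big)=\varepsilon\,\iota^\ast\res(f\sigma)=\res(f\sigma),$$
and we may replace $f$ by $(f+\iota^\ast f)/2\in R$.
\end{proof}

\subsection{}
The next result is step (ii) of Section \ref{sec:idea}.

\begin{prop}\label{prop:key}
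Let $\Pi\subset\CC$ be a countable subgroup. Then there exists a smooth curve $D\in|L|$ on which no non-zero holomorphic one-form has all its periods in $\Pi$.
\end{prop}

\begin{proof}
For small $u\in W$, let $C_u\in|L|$ be the zero locus of the section $(1-u)s$, so that $C_0=C$. By compactness, there is an open ball $\Delta\subset W$ around $0$ such that for all $u\in\Delta$ one has $|u|\leq 1/2$ outside the interior of $N$, and $C_u$ is smooth and meets each disc of $\pi$ transversally in exactly one point. Then $C_u$ lies in the interior of $N$ and $\pi$ restricts to a diffeomorphism $C_u\simeq C$, which we use to identify cycles and cohomology classes on the two curves. Moreover, $N$ is a tubular neighbourhood of $C_u$ as well, so that (\ref{eqn:res}) holds for $C_u$ with the same tube $T_\gamma$.

Let $0\ne\alpha\in H^1(C,\CC)$ and let $\gamma$ be a Poincar\'e dual cycle with complex coefficients, i.e.\ $\int_\gamma\xi=\int_C\alpha\wedge\xi$ for all $\xi\in H^1(C,\CC)$. For $u\in\Delta$, set
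\begin{equation}\label{eqn:series}
I_\alpha(u)\coloneqq\int_{T_\gamma}\frac{\sigma}{1-u}=\sum_{k\geq0}\int_{T_\gamma}u^k\sigma .
\end{equation}
The series converges uniformly. Hence $I_\alpha$ is a holomorphic function on $\Delta$, and the $k$-th summand is its homogeneous part of degree $k$. We make two observations.

\smallskip
(1) \emph{If $\alpha$ is the class of a holomorphic one-form on $C_u$, then $I_\alpha(u)=0$.} Indeed, the form $\sigma/(1-u)$ is holomorphic on $S\setminus C_u$ with at most a simple pole along $C_u$. Its residue $\omega$ is thus a holomorphic one-form on $C_u$, and $I_\alpha(u)=2\pi i\int_{C_u}\alpha\wedge\omega=0$ for reasons of type.

\smallskip
(2) \emph{The function $I_\alpha$ is not identically zero.} Otherwise, $\int_{T_\gamma}u^k\sigma=0$ for all $k\geq0$ and all $u\in W$. By polarization, the powers $u^k$ span $R$ as a vector space. So (\ref{eqn:res}) gives $\int_\gamma\res(f\sigma)=0$ for all $f\in R$, and Lemma \ref{lem:res} yields the contradiction $\alpha=0$.

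\smallskip
The classes $\alpha$ with all periods in $\Pi$ form the countable set $\Hom(H_1(C,\ZZ),\Pi)\simeq\Pi^{2g}$. For each non-zero one, the zero set of $I_\alpha$ is closed and nowhere dense in $\Delta$ by (2). By Baire's theorem, some $u\in\Delta$ lies in none of these zero sets. Since a non-zero holomorphic one-form has non-zero cohomology class, (1) shows that $D\coloneqq C_u$ is as required.
\end{proof}

\begin{remark}
For very ample $L$, the proposition can also be deduced from Picard--Lefschetz theory, cf.\ \cite[Ch.\ 3]{Voisin}, which is the tool used in \cite{BP}. The expansion (\ref{eqn:series}) takes its place here. It only involves a small neighbourhood of one smooth curve, so nothing has to be known about the singular members of $|L|$.
\end{remark}

\section{Maximal variation}\label{sec:maxvar}
It remains to show that for $\Pi=\Pi_S$ the curve of Proposition \ref{prop:key} cannot move isotrivially.

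\subsection{}
The following is step (i) of Section \ref{sec:idea}.

\begin{lem}\label{lem:product}
Let $D$ and $B$ be smooth projective curves and let $\psi\colon D\times B\dashrightarrow S$ be a dominant rational map. Then $D$ carries a non-zero holomorphic one-form with all periods in $\Pi_S$.
\end{lem}

\begin{proof}
The map $\psi$ is regular outside a finite set and generically \'etale. Hence $\psi^\ast\sigma$ extends to a non-zero holomorphic two-form on $D\times B$, and we can write
$$\psi^\ast\sigma=\sum_j\alpha_j\wedge\beta_j$$
with linearly independent $\alpha_j\in H^0(D,\omega_D)$ and non-zero $\beta_j\in H^0(B,\omega_B)$. As $B$ is compact, $\beta_1$ is not exact, so $\int_b\beta_1\ne0$ for some loop $b$ in $B$. After moving $b$ slightly, we may assume that $\psi$ is regular along $D\times b$. The holomorphic one-form
$$\alpha\coloneqq\sum_j\Big(\int_b\beta_j\Big)\,\alpha_j$$
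is non-zero, and for every loop $a$ in $D$ one has
\[\int_a\alpha=\int_{a\times b}\psi^\ast\sigma=\int_{\psi_\ast(a\times b)}\sigma\in\Pi_S.\qedhere\]
\end{proof}

\subsection{}\label{sec:proof}
We can now prove Theorem \ref{thm:main}. The group $\Pi_S$ is countable, so Proposition \ref{prop:key} provides a smooth curve $D\in|L|$ that carries no non-zero holomorphic one-form with all periods in $\Pi_S$. We claim that the fibre of $\Phi$ through $D$ is finite. As $|L|_{\rm sm}$ is irreducible, the theorem then follows from the semi-continuity of the fibre dimension.

Suppose that the fibre contains an irreducible curve $Z$, and let $\kc_Z\to Z$ be the restriction of the universal curve. All its fibres are isomorphic to $D$. Thus, the scheme ${\rm Isom}_Z(D\times Z,\kc_Z)$, which is finite over $Z$ by \cite[Thm.\ 1.11]{DM}, has an irreducible component dominating $Z$. Let $B$ be the smooth projective model of this component. The universal isomorphism defines a rational map
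$$D\times B\dashrightarrow\kc_Z\to S.$$
It is dominant, because its image contains infinitely many distinct curves in $|L|$. By Lemma \ref{lem:product}, this contradicts the choice of $D$.\qed

\subsection{}
The vanishing from which maximal variation is deduced in \cite[Thm.\ 2.9]{DH} now comes out as a consequence. The equivalence of the two statements is standard, cf.\ \cite[Lem.\ 3.1]{DH}.

\begin{cor}
The generic curve $C\in|L|$ satisfies $H^0(C,\kt_S|_C)=0$.
\end{cor}

\begin{proof}
Since $H^0(C,\kt_C)=0$, the normal bundle sequence identifies $H^0(C,\kt_S|_C)$ with the kernel of the Kodaira--Spencer map $H^0(C,L|_C)\to H^1(C,\kt_C)$. The latter is the differential of the classifying map from $|L|_{\rm sm}$ to the moduli stack of curves. This map is generically quasi-finite by Theorem \ref{thm:main} and so, in characteristic zero, generically unramified.
\end{proof}

\begin{ex}
The conclusion of Proposition \ref{prop:key} need not hold for every smooth curve in $|L|$. The plane sections $x_0=tx_1$, $t^4\ne-1$, of the Fermat quartic $S\subset\PP^3$ are smooth and pairwise isomorphic, cf.\ \cite[Ex.\ 3.7]{DH}. By the argument of Section \ref{sec:proof}, each of them carries a non-zero holomorphic one-form with all periods in $\Pi_S$.
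\end{ex}

\end{document}
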